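\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ww}{\mathcal{W}}
\newcommand{\pp}{\mathcal{P}}

\begin{document}

\title[Wick quantization of Sasakian manifolds]{A short proof of the Wick quantization theorem for contact metric and Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Elfimov and Sharapov that every contact metric manifold has a canonical Wick-type deformation quantization, which in the Sasakian case is unobstructed and separates variables. The proof uses no property of torsion or curvature. It also shows that the two conditions defining a Sasakian manifold work independently: the K-contact condition removes all obstructions, and CR integrability gives the Wick property.
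\end{abstract}

\maketitle

\section{Introduction}

In the paper \cite{ES2}, Elfimov and Sharapov adapted their quantization of contact manifolds \cite{ES1} to the presence of a compatible metric. Their main result has two parts. Every contact metric manifold carries a canonical pair $(\ast,\Delta)$, where $\Delta$ deforms the Reeb vector field and $\ast$ is a Wick-type product, associative on $\ker\Delta$. If the manifold is Sasakian, then every Reeb-invariant function lies in $\ker\Delta$, and the holomorphic and antiholomorphic ones multiply pointwise on the appropriate side. We give a simpler, self-contained proof of both parts for the same operators $\ast$ and $\Delta$.

The subject goes back to the star products with separation of variables on K\"ahler manifolds, found by Karabegov \cite{K} and by Bordemann and Waldmann \cite{BW}. The latter authors used Fedosov's method \cite{F}, and their construction was extended to the almost K\"ahler case in \cite{KS}. Fedosov's method was applied to presymplectic manifolds in \cite{V}. Our existence proof is a compressed form of Fedosov's argument in the contact version of \cite{ES1}. The view of the contact form as the leading term of a flat connection is taken from \cite{HLW}. The idea of proving the Wick property by following one-sided ideals, or the corresponding projections, through Fedosov's recursion is that of \cite{BW,N,ES2}; see also \cite{BD} for Fedosov connections adapted to a single polarization.

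The simplification comes from writing the recursion in a unitary frame, for the whole connection form and with the ordinary exterior differential. Its only inputs are then the coframe and the Levi-Civita coefficients, and its solution lies in every subspace that contains the inputs and is preserved by the operations involved. A Sasakian manifold is a K-contact manifold with an integrable CR structure, and each of these two conditions provides one such subspace. The first provides the basic forms of the Reeb flow. The second provides an ideal generated by the holomorphic fibre variables \emph{together with} the holomorphic coframe and the contact form. Including these one-forms is what makes a calculation of the torsion unnecessary.

Our argument thus differs from that of \cite{ES2} in three respects. First, it needs neither the curvature and torsion lemmas \cite[Lems.~5.2, 5.3]{ES2} nor the tensor identity characterizing Sasakian manifolds. Second, the absence of obstructions is proved directly, and not by approximating invariant functions by sums of products of holomorphic and antiholomorphic ones. Third, the conclusions are stronger. We obtain $\Delta=\xi$ on every K-contact manifold, where \cite[Prop.~4.1]{ES2} gives this to first order, and we obtain the Wick property for every integrable CR structure.

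\section{Contact metric geometry in a unitary frame}

Our conventions are those of \cite{ES2}. Let $M$ be a $(2m+1)$-dimensional manifold with contact form $\lambda$ and Reeb field $\xi$, so that $i_\xi\lambda=1$ and $i_\xi d\lambda=0$. A \emph{contact metric structure} consists of a Riemannian metric $g$ and a $(1,1)$-tensor $\phi$ such that
\[
\lambda(X)=g(X,\xi)\,,\qquad d\lambda(X,Y)=g(X,\phi Y)\,,\qquad \phi^2=-I+\xi\otimes\lambda\,.
\]
The complexification of $\ker\lambda$ splits as $\pp\oplus\bar\pp$, where $\phi=i$ on $\pp$. The structure is \emph{K-contact} if $\mathcal L_\xi g=0$, \emph{CR integrable} if $[\pp,\pp]\subset\pp$, and \emph{Sasakian} if both conditions hold. A function is \emph{CR-holomorphic} if it is annihilated by $\bar\pp$, and \emph{CR-antiholomorphic} if it is annihilated by $\pp$.

A \emph{unitary frame} is a local frame $e_1,\dots,e_m$ of $\pp$ with $g(e_\alpha,\bar e_\beta)=\delta_{\alpha\beta}$. Let $\theta^\alpha,\bar\theta^\alpha,\lambda$ be the coframe dual to $e_\alpha,\bar e_\alpha,\xi$. With summation over repeated indices,
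\begin{equation}\label{dl}
d\lambda=-i\,\theta^\alpha\wedge\bar\theta^\alpha\,.
\end{equation}
Projecting the Levi-Civita connection $\nabla^g$ to $\pp$ gives a unitary connection
\begin{equation}\label{con}
\nabla e_\beta=\Gamma^\alpha_\beta\, e_\alpha\,,\qquad \Gamma^\alpha_\beta=g(\nabla^g e_\beta,\bar e_\alpha)=-\overline{\Gamma^\beta_\alpha}\,,
\end{equation}
which we extend to $\bar\pp$ by conjugation. It agrees on $\ker\lambda$ with the connection used in \cite{ES2}, namely
\[
\nabla_XY=\nabla^g_XY-\tfrac12\phi(\nabla^g_X\phi)Y-\tfrac12\lambda(Y)\nabla^g_X\xi+(\nabla^g_X\lambda)(Y)\xi\,.
\]
Indeed, for a section $Y$ of $\pp$ and $V=\nabla^g_XY$, the right-hand side equals $\frac12(V-\lambda(V)\xi-i\phi V)$, which is the $\pp$-component of $V$.

\section{Construction of the Wick quantization}

From now on, functions are complex-valued and may be formal power series in a parameter $\nu$.

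\begin{definition}[\cite{ES2}]\label{def}
A \emph{Wick deformation quantization} of $M$ is a pair of operators on $C^\infty(M)[\![\nu]\!]$,
\begin{equation}\label{exp}
a\ast b=ab+\nu\,(e_\alpha a)(\bar e_\alpha b)+O(\nu^2)\,,\qquad \Delta a=\xi a+O(\nu)\,,
\end{equation}
given by power series in $\nu$ of bidifferential and differential operators, such that $(\ker\Delta,\ast)$ is an associative algebra.\footnote{The definition in \cite{ES2} has the further term $\frac\nu2(\xi a)(\xi b)$ in $a\ast b$, although the product constructed there does not. It can be restored by adding $\frac\nu2(\Delta a)(\Delta b)$, which changes nothing when either factor lies in $\ker\Delta$.} The elements of $\ker\Delta$ are called \emph{quantum observables}, and those of $\ker\xi$ \emph{classical observables}.
\end{definition}

Fix a unitary frame on an open set. Let $\ww$ be the space of formal series in $\nu$ and commuting variables $z^\alpha,\bar z^\alpha$ whose coefficients are differential forms on this set. It carries the usual associative Wick product
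\begin{equation}\label{wick}
a\circ b=\sum_{I}\frac{\nu^{|I|}}{I!}\,\partial_z^Ia\wedge\partial_{\bar z}^Ib\,,
\end{equation}
where $I$ is a multi-index. The commutator $[a,b]$, graded by form degree, is always divisible by $\nu$. Ordinary forms are central, and the exterior differential $d$, acting on the coefficients, is a derivation of $\circ$. Assign weight $1$ to $z^\alpha,\bar z^\alpha$ and weight $2$ to $\nu$, and let $F^k$ consist of the series whose terms all have weight at least $k$. Then $\frac1\nu[F^k,F^l]\subset F^{k+l-2}$. Limits are taken with respect to this filtration.

Consider the operators
\[
\delta=\theta^\alpha\wedge\partial_{z^\alpha}+\bar\theta^\alpha\wedge\partial_{\bar z^\alpha}\,,\qquad
\delta^\ast=z^\alpha i_{e_\alpha}+\bar z^\alpha i_{\bar e_\alpha}\,.
\]
They are odd derivations of the undeformed product and square to zero. Evaluation on generators shows that their anticommutator $N$ counts the factors $z^\alpha,\bar z^\alpha,\theta^\alpha,\bar\theta^\alpha$ in a monomial; it does not count $\lambda$. Let $\Pi$ be the projection onto the terms with $N=0$. On these terms put $\delta^{-1}=0$, and on the others put $\delta^{-1}=N^{-1}\delta^\ast$. Then
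\begin{equation}\label{hodge}
\delta\delta^{-1}+\delta^{-1}\delta=1-\Pi\,,\qquad (\delta^{-1})^2=\Pi\delta^{-1}=0\,,\qquad \delta^{-1}F^k\subset F^{k+1}\,.
\end{equation}
The image of $\Pi$ consists of the sums $a+b\lambda$ with $a$ and $b$ functions. In particular, $\Pi$ kills all two-forms, and on zero-forms it sets $z=\bar z=0$.

The geometry enters through the two one-forms
\[
\Theta=\bar z^\alpha\theta^\alpha-z^\alpha\bar\theta^\alpha\,,\qquad \Gamma=\Gamma^\alpha_\beta\,\bar z^\alpha z^\beta\,.
\]
By (\ref{wick}) and (\ref{dl}),
\begin{equation}\label{theta}
\tfrac1\nu[\Theta,\,\cdot\,]=-\delta\,,\qquad \tfrac1\nu\Theta\circ\Theta=\theta^\alpha\wedge\bar\theta^\alpha=i\,d\lambda\,.
\end{equation}
Define a one-form $B\in F^2$ by the equation
\begin{equation}\label{B}
B=\delta\delta^{-1}\Gamma+\delta^{-1}\Big(d\Theta+dB+\frac1{2\nu}[B,B]\Big)\,.
\end{equation}
The right-hand side maps $F^2$ to itself, and changing $B$ by an element of $F^k$ changes it by an element of $F^{k+1}$. Hence there is a unique solution, which is the limit of the iterations starting from $0$. It gives a derivation of the $\circ$-product,
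\[
D=d-\delta+\frac1\nu[B,\,\cdot\,]=d+\frac1\nu[A,\,\cdot\,]\,,\qquad A=-i\lambda+\Theta+B\,.
\]
Note that $\delta^{-1}(D+\delta)$ maps $F^k$ to $F^{k+1}$.

\begin{lemma}\label{van}
If $b\in\ww$ satisfies $Db=0$, $\delta^{-1}b=0$, and $\Pi b=0$, then $b=0$.
\end{lemma}

\begin{proof}
By (\ref{hodge}), $b=\delta^{-1}\delta b=\delta^{-1}(D+\delta)b$. So $b$ lies in every $F^k$.
\end{proof}

\begin{lemma}\label{flat}
$D^2=0$.
\end{lemma}

\begin{proof}
Put $K=dA+\frac1\nu A\circ A$. As in any differential graded algebra, $D^2=\frac1\nu[K,\,\cdot\,]$ and $DK=0$. By (\ref{theta}), $K=G-\delta B$, where $G$ is the two-form in parentheses in (\ref{B}). That equation gives $\delta B=\delta\delta^{-1}G$, so $K=\delta^{-1}\delta G$ by (\ref{hodge}). Thus $\delta^{-1}K=\Pi K=0$, and $K=0$ by Lemma~\ref{van}.
\end{proof}

For a function $a$, let $Qa$ be the unique zero-form in $\ww$ such that
\begin{equation}\label{Q}
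Qa=a+\delta^{-1}(D+\delta)Qa\,.
\end{equation}
It too is found by iteration, and $\Pi Qa=a$. Set
\begin{equation}\label{ops}
a\ast b=\Pi(Qa\circ Qb)\,,\qquad \Delta a=i_\xi\Pi DQa=\xi a+\frac1\nu\Pi[i_\xi B,Qa]\,.
\end{equation}
The last equality holds because $\delta Qa$ contains no $\lambda$.

\begin{theorem}\label{exist}
The operators $(\ref{ops})$ do not depend on the frame and form a Wick deformation quantization of $M$. It is the one constructed in \cite{ES2}.
\end{theorem}

\begin{proof}
By (\ref{Q}), each component of $Qa$ of a given weight is a differential operator applied to $a$, and
\[
Qa\equiv a+z^\alpha e_\alpha a+\bar z^\alpha\bar e_\alpha a \pmod{F^2}\,.
\]
This gives the expansion (\ref{exp}) of $\ast$. It also gives $\frac1\nu[i_\xi B,Qa]\in F^1$, and hence the expansion of $\Delta$.

Equations (\ref{Q}) and (\ref{hodge}) yield $\delta^{-1}DQa=0$. Moreover, $D(DQa)=0$ by Lemma~\ref{flat}, and $\Pi DQa=\lambda\,\Delta a$. By Lemma~\ref{van}, $DQa=0$ if and only if $\Delta a=0$. Conversely, a zero-form $b$ with $Db=0$ satisfies $b=\Pi b+\delta^{-1}(D+\delta)b$, that is, $b=Q\Pi b$. Therefore $Q$ and $\Pi$ are mutually inverse bijections between $\ker\Delta$ and the zero-forms killed by $D$. The latter form an associative algebra under $\circ$, and $\Pi$ carries its product to $\ast$.

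It remains to rewrite the construction without a frame. Let $z^\alpha,\bar z^\alpha$ transform like $\theta^\alpha,\bar\theta^\alpha$ under a change of unitary frame. Then $\circ$, $\delta$, $\delta^{-1}$, $\Pi$, and $\Theta$ are globally defined. So is
\[
d_\nabla=d+\tfrac1\nu[\Gamma,\,\cdot\,]=d+\Gamma^\alpha_\beta\wedge(\bar z^\alpha\partial_{\bar z^\beta}-z^\beta\partial_{z^\alpha})\,,
\]
the exterior covariant derivative of (\ref{con}), and so are
\[
iT=d_\nabla\Theta=d\Theta-\delta\Gamma\,,\qquad
iR=d\Gamma+\tfrac1\nu\Gamma\circ\Gamma=(d\Gamma^\alpha_\beta+\Gamma^\alpha_\gamma\wedge\Gamma^\gamma_\beta)\,\bar z^\alpha z^\beta\,.
\]
Substituting $B=\Gamma+ir$ and using $\delta\delta^{-1}\Gamma=\Gamma-\delta^{-1}\delta\Gamma$, we obtain
\begin{equation}\label{r}
r=\delta^{-1}\Big(T+R+d_\nabla r+\frac i\nu r\circ r\Big)\,,\qquad D=d_\nabla-\delta+\frac i\nu[r,\,\cdot\,]\,.
\end{equation}
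Hence $r$, $D$, $Q$, $\ast$, and $\Delta$ do not depend on the frame.

In the notation of \cite[Sec.~3]{ES2}, $z^\alpha=\theta^\alpha(y)$, our $\ww$ is $\ww^\xi\otimes\Lambda$, and the Wick tensor is $h=\xi\otimes\xi+2e_\alpha\otimes\bar e_\alpha$. The linear element $T$ and the quadratic element $R$ are the ones characterized there by $d_\nabla\delta+\delta d_\nabla=-\frac i\nu[T,\,\cdot\,]$ and $d_\nabla^2=\frac i\nu[R,\,\cdot\,]$. Thus (\ref{r}), (\ref{Q}), and (\ref{ops}) are the defining formulas of that paper.
\end{proof}

Since $\ast$ and $\Delta$ are local, they restrict to every open subset of $M$, and their properties can be checked near each point in any convenient frame. The next lemma is the only tool we need for this. Call a linear subspace $\mathcal S\subset\ww$ \emph{stable} if it is closed under limits and under the operations $d$, $\delta$, $\delta^{-1}$, and $\frac1\nu[\,\cdot\,,\,\cdot\,]$.

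\begin{lemma}\label{stable}
If a stable subspace $\mathcal S$ contains $\Theta$ and $\delta^{-1}\Gamma$, then $B\in\mathcal S$. If it also contains $da$ for a function $a$, then $Qa-a\in\mathcal S$.
\end{lemma}

\begin{proof}
All the iterates of (\ref{B}) lie in $\mathcal S$. Then so do the iterates of the equation $u=\delta^{-1}(da+du+\frac1\nu[B,u])$, which is (\ref{Q}) written for $u=Qa-a$.
\end{proof}

\section{Quantum observables on K-contact manifolds}

In general, a classical observable need not be the leading term of a quantum one, and the equations for the corrections may be obstructed \cite[Sec.~4]{ES2}. If the Reeb field is Killing, no corrections are needed.

\begin{theorem}\label{Kc}
On a K-contact manifold, $\Delta=\xi$.
\end{theorem}

\begin{proof}
The Reeb flow preserves $\lambda$ and $g$, hence also $\phi$, $\pp$, and $\nabla^g$. Near a given point, choose a unitary frame along a hypersurface transverse to $\xi$ and extend it by the flow. Then $e_\alpha$, $\theta^\alpha$, and $\Gamma^\alpha_\beta$ are all invariant under the flow.

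Let $\mathcal S$ consist of the series in $\nu,z,\bar z,\theta,\bar\theta$ whose coefficients are $\xi$-invariant functions. This description shows that $\mathcal S$ is closed under limits, $\delta$, $\delta^{-1}$, and $\frac1\nu[\,\cdot\,,\,\cdot\,]$. Equivalently, $\mathcal S=\ker i_\xi\cap\ker\mathcal L_\xi$, which is closed under $d$ by Cartan's formula. So $\mathcal S$ is stable. It contains $\Theta$ and
\[
\delta^{-1}\Gamma=\tfrac13\big(\Gamma^\alpha_\beta(e_\gamma)z^\gamma+\Gamma^\alpha_\beta(\bar e_\gamma)\bar z^\gamma\big)\bar z^\alpha z^\beta\,.
\]
By Lemma~\ref{stable}, $B\in\mathcal S$. Thus $i_\xi B=0$, and (\ref{ops}) gives $\Delta=\xi$.
\end{proof}

\section{CR structures and Wick property}

We now drop the K-contact condition and impose the other half of the Sasakian one.

\begin{theorem}\label{CR}
Let $M$ be CR integrable, and let $a,b,c$ be functions on an open subset of $M$, with $a$ CR-holomorphic and $b$ CR-antiholomorphic. Then
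\begin{equation}\label{WP}
c\ast a=ca\,,\qquad b\ast c=bc\,.
\end{equation}
\end{theorem}

\begin{proof}
Take any unitary frame. Let $\mathcal S$ consist of the series in which every monomial contains a factor $z^\alpha$, $\theta^\alpha$, or $\lambda$. Equivalently, after setting $z=0$, all the coefficient forms restrict to zero on $\bar\pp$. This space is closed under limits, and it is stable for the following reasons.
\begin{enumerate}
\item Since $\bar\pp$ is involutive, the differential of a form vanishing on $\bar\pp$ again vanishes on $\bar\pp$. So $d\mathcal S\subset\mathcal S$.
\item Each term of $\delta$ or $\delta^\ast$ either inserts a factor $\theta^\alpha$ or $z^\alpha$, or acts only on the barred variables. So $\delta$ and $\delta^{-1}$ preserve $\mathcal S$.
\item In (\ref{wick}) the right factor is differentiated only in $\bar z$. So $\ww\circ\mathcal S\subset\mathcal S$, and therefore $\frac1\nu[\mathcal S,\mathcal S]\subset\mathcal S$.
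\end{enumerate}
The forms $\Theta=\bar z^\alpha\theta^\alpha-z^\alpha\bar\theta^\alpha$, $\Gamma=\Gamma^\alpha_\beta\bar z^\alpha z^\beta$, and $da=(e_\alpha a)\theta^\alpha+(\xi a)\lambda$ visibly lie in $\mathcal S$, and hence so does $\delta^{-1}\Gamma$. By Lemma~\ref{stable}, $Qa-a\in\mathcal S$. Then $Qc\circ(Qa-a)$ is a zero-form in $\mathcal S$, so it vanishes at $z=0$. Consequently,
\[
c\ast a=\Pi(Qc\circ a)=ca\,.
\]
For the second identity, use the series in which every monomial contains $\bar z^\alpha$, $\bar\theta^\alpha$, or $\lambda$. They form a right ideal, which is stable for the same reasons and contains $\Theta$, $\Gamma$, and $db$. Hence $\Pi\big((Qb-b)\circ Qc\big)=0$.
\end{proof}

Taken together, Theorems \ref{Kc} and \ref{CR} give the following statement, which contains Theorem~5.4 and Corollary~5.5 of \cite{ES2}.

\begin{cor}
Let $U$ be an open subset of a Sasakian manifold. Every classical observable on $U$ is a quantum observable, with no corrections. In particular, this is so for the $\xi$-invariant CR-holomorphic and CR-antiholomorphic functions, and these satisfy $(\ref{WP})$ for every function $c$ on $U$.
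\end{cor}

The proofs use nothing about $\nabla$ except that it is unitary and, in Theorem~\ref{Kc}, invariant under the Reeb flow. The conclusions therefore hold for the quantization built from any other connection on $\pp$ with these properties.

\begin{thebibliography}{10}

\bibitem{BW} M.~Bordemann and S.~Waldmann, \emph{A Fedosov star product of the Wick type for K\"ahler manifolds}, Lett. Math. Phys. \textbf{41} (1997), 243--253; arXiv:q-alg/9605012.

\bibitem{BD} P.~Bressler and J.~Donin, \emph{Polarized deformation quantization}, arXiv:math/0007186.

\bibitem{ES1} B.~M. Elfimov and A.~A. Sharapov, \emph{Deformation quantization of contact manifolds}, arXiv:2206.13111.

\bibitem{ES2} B.~M. Elfimov and A.~A. Sharapov, \emph{Wick-type deformation quantization of contact metric manifolds}, arXiv:2311.12767.

\bibitem{F} B.~V. Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. \textbf{40} (1994), 213--238.

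\bibitem{HLW} G.~Herczeg, E.~Latini, and A.~Waldron, \emph{Contact quantization: quantum mechanics $=$ parallel transport}, arXiv:1805.11731.

\bibitem{K} A.~V. Karabegov, \emph{Deformation quantizations with separation of variables on a K\"ahler manifold}, Comm. Math. Phys. \textbf{180} (1996), 745--755; arXiv:hep-th/9508013.

\bibitem{KS} A.~V. Karabegov and M.~Schlichenmaier, \emph{Almost-K\"ahler deformation quantization}, Lett. Math. Phys. \textbf{57} (2001), 135--148; arXiv:math/0102169.

\bibitem{N} N.~Neumaier, \emph{Universality of Fedosov's construction for star products of Wick type on pseudo-K\"ahler manifolds}, Rep. Math. Phys. \textbf{52} (2003), 43--80; arXiv:math/0204031.

\bibitem{V} I.~Vaisman, \emph{Fedosov quantization on symplectic ringed spaces}, J. Math. Phys. \textbf{43} (2002), 283--298.

\end{thebibliography}

\end{document}
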